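# A short proof of the classification of representation type for cyclotomic quiver Hecke algebras in affine type C

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ariki, Hudak, Song and Wang on the representation type of cyclotomic quiver Hecke algebras of type $C^{(1)}_\ell$ and level at least two. It uses neither the classification in type A nor the classification in level one. It also shows that two families must be added to their list of tame algebras when $\operatorname{char}\Bbbk\ne2$.

## 1. Introduction

By Drozd's theorem [D80], a finite-dimensional algebra over an algebraically closed field $\Bbbk$ is representation-finite, tame or wild. Erdmann and Nakano [EN02] decided which case occurs for each block of an Iwahori–Hecke algebra of type A. These blocks are examples of the cyclotomic quiver Hecke algebras, or cyclotomic KLR algebras, $R^\Lambda(\beta)$ of Khovanov–Lauda and Rouquier [KL11, Ro08]. The algebra $R^\Lambda(\beta)$ categorifies the weight space $V(\Lambda)_{\Lambda-\beta}$ of an integrable highest weight module.

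The question has since been studied one Lie type at a time. In type $A^{(1)}_\ell$, level two is due to Ariki [Ar17] and higher levels to Ariki, Song and Wang [ASW23]. In type $C^{(1)}_\ell$, level one was treated by Ariki and Park [AP16] and by Chung and Hudak [CH24]. Building on these papers, Ariki, Hudak, Song and Wang [AHSW26] treated all higher levels.

In this article we reprove the main theorem of [AHSW26], with a correction. We keep its labels. A weight $\mu$ of $V(\Lambda)$ is *maximal* if $\mu+\delta$ is not a weight. The *mirror image* of a case is obtained by the substitution $i\mapsto\ell-i$.

**MAIN THEOREM.** *Let $\ell\ge2$, let $\Lambda=\sum_{i=0}^\ell m_i\Lambda_i$ be dominant of level $\sum m_i\ge2$, and let $\Lambda-\beta$ be a weight of $V(\Lambda)$.*

**(1)** *If $\Lambda-\beta$ is not maximal, then $R^\Lambda(\beta)$ is wild.*

**(2)** *Suppose that $\Lambda-\beta$ is dominant and maximal.*

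**(a)** *$R^\Lambda(\beta)$ is representation-finite if $\beta=0$, and in the following cases and their mirror images.*

- (f1) $\beta=\alpha_a$ and $m_a\ge2$.
- (f2), (f3) $\beta=\alpha_0+\alpha_1$, and $(m_0,m_1)$ is $(1,1)$ or $(m,0)$ with $m\ge1$.
- (f4) $\beta=\alpha_a+\dots+\alpha_b$ with $0<a<b<\ell$, and $(m_a,\dots,m_b)=(1,0,\dots,0,1)$.
- (f5), (f6) $\beta=\alpha_0+2\alpha_1+\dots+2\alpha_a+\alpha_{a+1}$ with $0\le a\le\ell-2$, and $m_i=\delta_{ia}$ for $i\le a+1$.

**(b)** *$R^\Lambda(\beta)$ is tame in the following cases and their mirror images.*

- (t1), (t2) $\beta=\alpha_0+2\alpha_1$ and $(m_0,m_1)=(0,2)$.
- (t3)–(t6) $\beta=\alpha_0+\dots+\alpha_a$ with $0<a<\ell$, and $(m_0,\dots,m_a)=(m,0,\dots,0,1)$ with $m\ge1$ and $(a,m)\ne(1,1)$.
- (t7), (t8) $\beta=\alpha_0+\alpha_1$ and $(m_0,m_1)=(1,2)$.
- (t9) $\beta=\alpha_a+\dots+\alpha_b$ with $0<a<b<\ell$, and $(m_a,\dots,m_b)=(m,0,\dots,0,1)$ with $m\ge2$.
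- (t10)–(t14), (t18) $\beta$ is a sum of two terms whose supports are disjoint and not adjacent. Each term is $\alpha_i$ with $m_i=2$, or $\alpha_0+\alpha_1$ with $(m_0,m_1)=(1,0)$, or the mirror image of the latter.
- (t15) $\beta=\alpha_{a-1}+2\alpha_a+\alpha_{a+1}$ with $2\le a\le\ell-2$, $(m_{a-1},m_a,m_{a+1})=(0,2,0)$ and $\operatorname{char}\Bbbk\ne2$.
- (t16), (t17) $\beta=2\alpha_a+\alpha_{a+1}$ with $1\le a\le\ell-2$, $(m_a,m_{a+1})=(3,0)$ and $\operatorname{char}\Bbbk\ne3$.
- (t19) $\beta=2\alpha_a$ with $0<a<\ell$, $m_a=4$ and $\operatorname{char}\Bbbk\ne2$.
- (t20), (t21) $\beta=2\alpha_0+2\alpha_1$, $(m_0,m_1)=(2,0)$ and $\operatorname{char}\Bbbk\ne2$.
- (n1) $\beta=2\alpha_0$, $m_0=4$ and $\operatorname{char}\Bbbk\ne2$.
- (n2) $\beta=2\alpha_0+3\alpha_1+2\alpha_2+\alpha_3$ with $\ell\ge4$, $(m_0,\dots,m_3)=(1,0,0,0)$ and $\operatorname{char}\Bbbk\ne2$.

**(c)** *In every other case $R^\Lambda(\beta)$ is wild.*

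Apart from the trivial case $\beta=0$, this differs from the statement in [AHSW26] only by (n1), (n2) and their mirror images, which are declared wild there. The correction is necessary. These weights are dominant and maximal, and they occur for $\Lambda=4\Lambda_0$ and $\Lambda=\Lambda_0+\Lambda_\ell$ respectively.

- The algebra (n1) is the same cyclotomic nil-Hecke algebra as (t19). In [AHSW26, §10.1.3] it is computed with the parameter $m_0+2$ in place of $m_0$.
- The algebra (n2) is Morita equivalent to (t15). Its omission goes back to the level one list in [AP16], which needs the same correction. The Morita equivalence is also a case of a theorem of Bowman, Muth, Speyer and Sutton [BMSS25].

The proof in [AHSW26] constructs a quiver on the dominant maximal weights and examines the first, second and third neighbors of $\Lambda$ in it. We replace this by three observations.

1. When $\Lambda-\beta$ is dominant, wildness passes to $R^\Lambda(\beta)$ from $R^{\Lambda'}(\beta')$ for *all* $\Lambda'\le\Lambda$ and $\beta'\le\beta$. No description of the maximal weights is needed.
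2. Restriction to a Levi subalgebra exhibits smaller cyclotomic KLR algebras as subquotients.
3. Dominance of $\Lambda-\beta$ is a convexity condition on the coefficients of $\beta$. Looking at the place where they are largest leaves four cases.

The algebras that remain are handled by one presentation for all multiplicity-free $\beta$, one computation covering (t1), (t15) and (t20), and a short list of wild cases. We do not discuss the further results of [AHSW26] on Morita classes inside derived equivalence classes.

Several ingredients are known.

- Transferring wildness along induction functors is the method of [EN02], used in all the papers above. We combine it with the classical argument of [Ka90, §11.2].
- Proposition 3.3 is an elementary case of the filtration of a 2-representation by minimal ones [Ro08]. Proposition 3.6 is due to [BMSS25].
- Formula (2.2), in closed form, and commutative truncations like those in Lemma 2.1 appear in [HS24]. Lemma 2.2 is a variant of a test in [Ar17].
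- Lemma 3.5, the Brauer graphs in Section 4, the degeneration for (t7), the idempotents for (w9) and the last relation in Section 7 have counterparts in [ASW23, AHSW26].

We prove all of these statements in the form in which we use them.

### Conventions

Modules are finite-dimensional left modules, and tame excludes representation-finite. A *corner* of $A$ is an algebra $eAe$ with $e$ idempotent. A *subquotient* of $A$ is an algebra Morita equivalent to a quotient of a corner. The *loops* of a local algebra are the loops of its Gabriel quiver. In a polynomial ring, $\mathfrak m$ is the ideal generated by the variables.

## 2. Preliminaries

### 2.1. Cartan datum in affine type C

Let $I=\{0,\dots,\ell\}$. The nodes $0$ and $\ell$ are *long*, with $d_i=2$. The others are *short*, with $d_i=1$. We have $(\alpha_i,\alpha_i)=2d_i$, and $(\alpha_i,\alpha_j)=-\max(d_i,d_j)$ if $|i-j|=1$. Other simple roots are orthogonal. On the root lattice the form is positive semidefinite with radical $\mathbb Z\delta$, where $\delta=\alpha_0+2\alpha_1+\dots+2\alpha_{\ell-1}+\alpha_\ell$. We write $\lambda(i)=(\lambda,\alpha_i)/d_i$ and $a_{ij}=\alpha_j(i)$. The Weyl group is $W$.

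A *pair* $(\Lambda,\beta)$ consists of a dominant weight $\Lambda=\sum m_i\Lambda_i$ of positive level and an element $\beta=\sum n_i\alpha_i$ of the positive cone $Q_+$. A node $i$ is *framed* if $m_i>0$. The pair *contains* $(\Lambda',\beta')$ if $m'_i\le m_i$ and $n'_i\le n_i$ for all $i$. It is *dominant* if $\Lambda-\beta$ is dominant. With $N_i=d_in_i$, dominance reads
$$m_i\ \ge\ \sum_{|j-i|=1}(N_i-N_j)\qquad(i\in I).\tag{2.1}$$
Note that $\beta\ge\delta$ if and only if $N_i\ge2$ for all $i$.

### 2.2. Cyclotomic KLR algebra

Put $Q_{01}=u-v^2$, $Q_{\ell-1,\ell}=u^2-v$, and $Q_{i,i+1}=u-v$ for the remaining edges. Put $Q_{ii}=0$, $Q_{ij}=1$ for $|i-j|>1$, and $Q_{ji}(u,v)=Q_{ij}(v,u)$.

For $\beta$ of height $n$, the algebra $R(\beta)$ is generated by orthogonal idempotents $e(\nu)$ with sum $1$, indexed by the words $\nu\in I^n$ of weight $\beta$, by dots $x_1,\dots,x_n$, and by crossings $\psi_1,\dots,\psi_{n-1}$. The dots commute with each other and with the $e(\nu)$. We have $\psi_te(\nu)=e(s_t\nu)\psi_t$, and $\psi_t$ commutes with the dots and crossings on other strands. Finally,
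$$(\psi_tx_{t+1}-x_t\psi_t)e(\nu)=(x_{t+1}\psi_t-\psi_tx_t)e(\nu)=\delta_{\nu_t\nu_{t+1}}e(\nu),\qquad\psi_t^2e(\nu)=Q_{\nu_t\nu_{t+1}}(x_t,x_{t+1})e(\nu),$$
$$(\psi_{t+1}\psi_t\psi_{t+1}-\psi_t\psi_{t+1}\psi_t)e(\nu)=\delta_{\nu_t\nu_{t+2}}\frac{Q_{\nu_t\nu_{t+1}}(x_t,x_{t+1})-Q_{\nu_t\nu_{t+1}}(x_{t+2},x_{t+1})}{x_t-x_{t+2}}e(\nu).$$
The grading is $\deg x_te(\nu)=2d_{\nu_t}$ and $\deg\psi_te(\nu)=-(\alpha_{\nu_t},\alpha_{\nu_{t+1}})$. By the basis theorem [KL11, Ro08], the elements $\psi_wx^ae(\nu)$ form a basis, for any choice of reduced expressions. The algebra $R^\Lambda(\beta)$ is the quotient by the elements $x_1^{m_{\nu_1}}e(\nu)$.

We call a pair wild, tame or finite if its algebra is so. The algebra depends only on the $m_i$ with $i\in\operatorname{supp}\beta$. It is unchanged by taking the mirror image, because this changes the $Q_{ij}$ only by signs, which are absorbed by rescaling crossings. If the support is an interval $[a,b]$, we therefore denote the pair and its mirror image by
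$$[\,n_a,\dots,n_b\mid m_a,\dots,m_b\,].$$
An entry $\dot n$ sits on a long node, an entry $n^*$ on a node of either length, and an unmarked entry on a short node.

Let $E_i$ and $F_i$ be restriction and induction along a last strand labelled $i$, and let $q_i=q^{d_i}$. We use the following theorem of Kang and Kashiwara [KK12]; see [K12, Theorem 3.4] for the explicit maps.

**(KK)** The functors $E_i,F_i$ are exact and preserve projectives. They make the Grothendieck group of projective modules into the integral form of $V(\Lambda)$, with $\dim\operatorname{Hom}$ as Shapovalov form. We have $E_iF_j\cong q^{-(\alpha_i,\alpha_j)}F_jE_i$ for $i\ne j$. On $R^\Lambda(\beta)$-modules, with $c=(\Lambda-\beta)(i)$,
$$E_iF_i\cong q_i^{-2}F_iE_i\oplus\bigoplus_{u=0}^{c-1}q_i^{2u}\,\mathrm{Id}\quad(c\ge0),\qquad q_i^{-2}F_iE_i\cong E_iF_i\oplus\bigoplus_{u=1}^{-c}q_i^{-2u}\,\mathrm{Id}\quad(c\le0).$$
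For $c\ge0$, the $u$-th copy of $\mathrm{Id}$ is embedded by $x_{n+1}^u$.

In particular, $R^\Lambda(\beta)$ has $\dim V(\Lambda)_{\Lambda-\beta}$ simple modules, and it is a matrix algebra if $\Lambda-\beta\in W\Lambda$.

The *values* of a word $\nu$ are the integers $c_t=(\Lambda-\alpha_{\nu_1}-\dots-\alpha_{\nu_{t-1}})(\nu_t)$. Let $G(\nu',\nu)=G(\nu,\nu')$ be the graded dimension of $e(\nu')R^\Lambda(\beta)e(\nu)$. Commuting $E_i$ past the $F_{\nu_t}$ gives
$$G\big((\nu',i),\nu\big)=\sum_{t:\ \nu_t=i}q^{-(\alpha_i,\ \alpha_{\nu_{t+1}}+\dots+\alpha_{\nu_n})}\,\frac{1-q_i^{2c_t}}{1-q_i^2}\;G\big(\nu',(\nu_1,\dots,\widehat{\nu_t},\dots,\nu_n)\big).\tag{2.2}$$
Call $\nu$ *pure* if $e(\nu_1,\dots,\widehat{\nu_s},\dots,\nu_{t-1})=0$ whenever $s<t$ and $\nu_s=\nu_t$.

**Lemma 2.1.** *Let $R=R^\Lambda(\beta)$, $c=(\Lambda-\beta)(i)$ and $x=x_{n+1}$.*

1. *Let $e\in R$ be a nonzero idempotent with $E_i(Re)=0$. Appending a strand $i$ to $e$ gives a corner of $R^\Lambda(\beta+\alpha_i)$ that is free over $eRe$ with basis $1,x,\dots,x^{c-1}$.*
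2. *If $i$ does not occur in $\nu$, then $x^{m_i}\prod_tQ_{i\nu_t}(x,x_t)\,e(\nu,i)=0$. Up to sign, this relation is monic of degree $c$ in $x$.*
3. *If $\nu$ is pure, then $e(\nu)Re(\nu)$ is commutative with basis $\{\prod_tx_t^{u_t}:0\le u_t<c_t\}$.*

*Proof.* Part (1) is (KK); here $c\ge0$ because $e_i$ kills a nonzero vector of weight $\Lambda-\beta$. For (2), move the last strand to the front and back again. For (3), purity and (KK) show that (1) applies at every step. ∎

By (2), $e(\nu)=0$ if some unframed letter occurs in $\nu$ before all its neighbors. This will be the usual reason why a word is pure.

The nil-Hecke algebra $R(2\alpha_i)$ is $\operatorname{Mat}_2(\Bbbk[s,p])$ with $s=x_1+x_2$ and $p=x_1x_2$, and $x_2\psi_1$ is a primitive idempotent. Taking the matrix entries of $x_1^m$ gives
$$R^{m\Lambda_i}(2\alpha_i)\cong\operatorname{Mat}_2(H_m),\qquad H_m=\Bbbk[s,p]/(h_{m-1},h_m),\tag{2.3}$$
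where $h_j$ is the complete symmetric polynomial of degree $j$ in $x_1,x_2$.

### 2.3. Some tame and wild algebras

We use the following standard facts.

**(A1)** Let $F:A\text{-mod}\to B\text{-mod}$ and $E:B\text{-mod}\to A\text{-mod}$ be given by finite-dimensional bimodules, with every $M$ a summand of $EF(M)$. If $A$ is wild, so is $B$ [EN02, Proposition 2.3]. Also, an algebra with a wild (or representation-infinite) subquotient is wild (or representation-infinite) [E90, Chapter I].

**(A2)** An algebra is wild if its separated quiver has a component that is neither Dynkin nor Euclidean [E90, I.10]. This happens if its quiver contains

- three loops at one vertex, or
- two loops at one vertex and an arrow joining it to another vertex, or
- $\circ\rightleftarrows\circ\rightleftarrows\circ$ with a loop at each vertex.

A local algebra with two loops is representation-infinite.

**(A3)** The algebra $\Bbbk[x,y]/(x^2,xy^2,y^3)$ is wild [Ri75]. Hence $\Bbbk[x,y]/J$ is wild if $J\subseteq(x^2)+\mathfrak m^3$.

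**(A4)** Special biserial algebras, and hence their quotients, are not wild [WW85]. Brauer graph algebras are special biserial, and Brauer tree algebras are representation-finite [Sc18].

**(A5)** An algebra with a non-wild degeneration is not wild [G95]. An example of a degeneration is the graded algebra associated with a filtration.

**Lemma 2.2.** *Let $e,f$ be orthogonal primitive idempotents of $A$. Suppose that $eAe$ has at least two loops, $eAf\ne0$, and $eAfAe\subseteq\operatorname{Rad}^2(eAe)$. Then $A$ is wild.*

*Proof.* The quiver of $(e+f)A(e+f)$ has two vertices, at least two loops at $e$, and an arrow between the vertices. Apply (A2). ∎

**Lemma 2.3.** *Let $\nu$ be a pure word with positive values, in which every letter of value at least $2$ is short. Then $R^\Lambda(\beta)$ is wild if there are at least three such letters, or if there are exactly two and the later one has value at least $3$.*

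*Proof.* By Lemma 2.1(3), the corner at $e(\nu)$ is generated by the dots on these letters, all of degree $2$. In the first case it has at least three loops. In the second case call the dots $x,y$, in this order. The basis shows that the only possible quadratic relation is $x^2=0$, so (A3) applies. ∎

Let $\mathsf D=\Bbbk[x]/(x^2)$. Let $\mathsf Z$ be the path algebra of $\circ\rightleftarrows\circ$ modulo all paths of length three. Call an algebra *large* if it has $\Bbbk[y]/(y^3)$, $\Bbbk[y,z]/\mathfrak m^2$ or $\mathsf Z$ as a subquotient. A large algebra has $\mathsf D$ as a subquotient.

**Lemma 2.4.** *If $A$ is large, then $A\otimes\mathsf D$ is wild.*

*Proof.* For the two local algebras use (A3) and (A2). The algebra $\mathsf Z\otimes\mathsf D$ has a Galois covering with vertex set $\mathbb Z^2$, horizontal arrows $u$, vertical arrows $x$, and relations $u^3=x^2=ux-xu=0$. It contains the following full subcategory, whose only relation is the commutativity of the square.
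$$\begin{array}{ccccccccc}1&\to&2&&&&&&\\&&\uparrow&&&&&&\\&&4&\to&6&\to&4&&\\&&&&\uparrow&&\uparrow&&\\&&&&4&\to&6&\to&4\\&&&&&&&&\uparrow\\&&&&&&&&2\end{array}$$
At the displayed dimension vector, the Tits form equals $145-162+16=-1$. The Tits form of a non-wild algebra with acyclic quiver is nonnegative on nonnegative vectors [P91], so this subcategory is wild. A Galois covering of a non-wild algebra has no wild finite full subcategory [DS85]. ∎

## 3. Reduction methods

**Lemma 3.1.** *Let $0\le r\le c=(\Lambda-\beta)(i)$. If $R^\Lambda(\beta)$ is wild, so is $R^\Lambda(\beta+r\alpha_i)$.*

*Proof.* By (KK), the classes of $E_i$ and $F_i$ in the split Grothendieck group of bimodules satisfy the relations of $\mathfrak{sl}_2$. So on $R^\Lambda(\beta)$-modules
$$[E_i^rF_i^r]=\sum_{j=0}^r\binom cj\frac{r!^2}{(r-j)!^2}\,[F_i^{r-j}E_i^{r-j}].$$
All coefficients are nonnegative and the last is positive. By Krull–Schmidt, $\mathrm{Id}$ is a summand of $E_i^rF_i^r$. Apply (A1). ∎

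**Proposition 3.2.** *A dominant pair that contains a wild pair is wild.*

*Proof.* Let $(\Lambda,\beta)$ be dominant and contain the wild pair $(\Lambda',\beta')$. Since $R^{\Lambda'}(\beta')$ is a quotient of $R^\Lambda(\beta')$, the latter is wild. Suppose $\gamma=\beta-\beta'\ne0$. Then
$$(\Lambda-\beta',\gamma)=(\Lambda-\beta,\gamma)+(\gamma,\gamma)>0.$$
Indeed, both terms are nonnegative. The second vanishes only if $\gamma$ is a multiple of $\delta$, and then the first is positive. Hence $(\Lambda-\beta')(i)\ge1$ for some $i\in\operatorname{supp}\gamma$. By Lemma 3.1 we may replace $\beta'$ with $\beta'+\alpha_i$. Conclude by induction on the height of $\gamma$. ∎

**Proposition 3.3.** *Let $\eta,\gamma\in Q_+$, and let $\lambda=\Lambda-\eta$ be a weight of $V(\Lambda)$. Assume that one of the following holds.*

1. *$\eta$ and $\gamma$ have disjoint supports.*
2. *$\lambda\in W\Lambda$, and $\lambda(j)\ge0$ for all $j\in\operatorname{supp}\gamma$.*

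*Then $R^\lambda(\gamma)$ is a subquotient of $R^\Lambda(\eta+\gamma)$. More precisely, let $e$ be the sum of the $e(\nu,\nu')$ with $\nu$ of weight $\eta$ and $\nu'$ of weight $\gamma$. In case (2),*
$$eR^\Lambda(\eta+\gamma)e\cong R^\Lambda(\eta)\otimes R^\lambda(\gamma).$$

*Proof.* Put $J=\operatorname{supp}\gamma$, $B=R^\Lambda(\eta)$ and $A=eR^\Lambda(\eta+\gamma)e$. In both cases $\lambda+\alpha_j$ is not a weight for $j\in J$. So $\lambda(j)\ge0$, and every word of weight $\eta$ that ends in $J$ has zero idempotent in $B$.

The map $B\otimes R(\gamma)\to A$ is onto. Indeed, by the basis theorem, $A$ is generated as a bimodule over the image by the elements $e\psi_we$, with $w$ a minimal double coset representative for the two blocks of strands. If $w\ne1$, it moves the last strand of the first block into the second block. That strand then has its label in $J$, so $e\psi_we=0$.

Let $L$ be a simple $B$-module with annihilator $\mathfrak p$. Then $A/\mathfrak pA\cong\operatorname{End}_\Bbbk(L)\otimes A_\gamma$ for a quotient $A_\gamma$ of $R(\gamma)$, and $\dim A\otimes_BL=\dim L\cdot\dim A_\gamma$. Now $A\otimes_BL$ is the sum of all $E_{\nu'}F_\nu L$ with $\nu,\nu'$ of weight $\gamma$. Since $E_jL=0$ for $j\in J$, the relations (KK) evaluate its class exactly as they evaluate $\dim R^\lambda(\gamma)$. Thus $\dim A_\gamma=\dim R^\lambda(\gamma)$.

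For $\gamma=\alpha_j$, this gives $A_{\alpha_j}=\Bbbk[x]/(x^{\lambda(j)})$, because $x$ is nilpotent. Appending further strands shows that $A_\gamma$ satisfies the cyclotomic relations for $\lambda$. Comparing dimensions gives $A_\gamma=R^\lambda(\gamma)$. In case (2), $B$ is a matrix algebra and $\mathfrak p=0$. ∎

**Corollary 3.4.** *Let $(\Lambda,\beta)$ be a dominant pair with connected support $S$. Suppose it contains $(\Lambda'+\Lambda_d,\beta')$, where $d\in S$ and $T=\operatorname{supp}\beta'$ is an interval. Let $j$ be the node of $T$ nearest to $d$. If $(\Lambda'+\Lambda_j,\beta')$ is wild, so is $(\Lambda,\beta)$.*

*Proof.* Let $\eta$ be the sum of the simple roots on the path from $d$ to $j$, with $j$ left out. Then $\eta+\beta'\le\beta$. The word along this path has positive values, so $\lambda=\Lambda'+\Lambda_d-\eta$ is a weight. On $T$ we have $\lambda\ge\Lambda'+\Lambda_j$. Apply Propositions 3.3(1) and 3.2. ∎

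**Lemma 3.5.** *If the supports of $\beta_1$ and $\beta_2$ are disjoint and not adjacent, then $R^\Lambda(\beta_1+\beta_2)$ is Morita equivalent to $R^\Lambda(\beta_1)\otimes R^\Lambda(\beta_2)$.*

*Proof.* A crossing between the two kinds of strands squares to $1$, and all dots and crossings slide through it. By the basis theorem, $R(\beta_1+\beta_2)$ is a matrix algebra over $R(\beta_1)\otimes R(\beta_2)$. Its cyclotomic ideal corresponds to the ideal generated by the two cyclotomic ideals. ∎

For $r\ge0$ and $t\ge1$ with $n=r+2t\le\ell$, define $\beta_{r,t}$ on the nodes $0,\dots,n-1$ and $\gamma_{r,t}$ on the nodes $1,\dots,n-1$ by
$$\beta_{r,t}:\ (N_i)=(\underbrace{2t,\dots,2t}_{r+1},2t-1,\dots,2,1),\qquad\gamma_{r,t}:\ (n_i)=(1,2,\dots,\underbrace{t,\dots,t}_{r+1},\dots,2,1).$$

**Proposition 3.6** (cf. [BMSS25]). *$R^{\Lambda_r}(\beta_{r,t})$ is Morita equivalent to $R^{\Lambda_t+\Lambda_{t+r}}(\gamma_{r,t})$.*

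*Proof.* The nodes $0,\dots,n-1$ span a root system of type $C_n$. Realize it in $\mathbb Z^n$ by $\alpha_0=2\varepsilon_1$ and $\alpha_i=\varepsilon_{i+1}-\varepsilon_i$, so that its Weyl group acts by signed permutations. Both $\Lambda_r$ and $\beta_{r,t}$ become $(0^r,1^{2t})$, and $\gamma_{r,t}$ becomes $((-1)^t,0^r,1^t)$. Hence $\lambda=\Lambda_r-\beta_{r,t}+\gamma_{r,t}$ lies in $W\Lambda_r$, and it agrees with $\Lambda_t+\Lambda_{t+r}$ on the nodes $1,\dots,n-1$. By Proposition 3.3(2), the second algebra is Morita equivalent to a corner of the first.

It remains to count simple modules. For the first algebra, the count is the zero weight multiplicity in the kernel of the contraction $\bigwedge^{2t}\mathbb C^{2n}\to\bigwedge^{2t-2}\mathbb C^{2n}$. For the second, it is the number of standard tableaux of shape $(2^t,1^r)$. Both equal $\binom nt-\binom n{t-1}$. ∎

## 4. Representation type in multiplicity-free cases

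**Proposition 4.1.** *A dominant pair with $\beta=\alpha_a+\dots+\alpha_b$ is wild, except in the following cases and their mirror images.*

1. *$[1^*\mid m]$, with algebra $\Bbbk[x]/(x^m)$.*
2. *$[\dot1,1\mid m,0]$, with algebra $\Bbbk[x]/(x^{2m})$.*
3. *$[1^*,1,\dots,1\mid m,0,\dots,0,1]$ with $a<b<\ell$ and $m\ge1$. This is finite if $m=1$ and either $a>0$ or $b=1$. It is tame otherwise.*
4. *$[\dot1,1\mid1,2]$, which is tame.*

*The algebras in (3) and (4) are large.*

*Proof.* No label is repeated, so dots slide through all crossings and the braid relations have no correction term. In this proof $x_i$ denotes the dot on the strand labelled $i$; it is central.

A word orients each edge of $[a,b]$ from its earlier letter to its later letter. Words with the same orientation are related by invertible crossings. Keeping one idempotent $e_o$ for each orientation $o$ gives a Morita equivalent algebra $A$. By the basis theorem, $A$ is generated by the $e_o$, the $x_i$, and commuting elements $\phi_t$ that reverse the edge $\{t,t+1\}$. The remaining relations are
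$$\phi_t^2=Q_{t,t+1}(x_t,x_{t+1}),\qquad x_i^{m_i}e_o=0\ \text{ if $i$ is a source of }o.$$
By Lemma 2.1,
$$e_oAe_o=\Bbbk[x_a,\dots,x_b]\Big/\Big(x_i^{m_i}\prod_{j\to i}Q_{ij}(x_i,x_j):\ a\le i\le b\Big),\tag{4.1}$$
and this is built by adjoining one variable at a time, subject to a monic relation. In cases (1) and (2) only one idempotent is nonzero, and (4.1) gives the result. In all other cases $a<b$, and (2.1) gives $m_a,m_b\ge1$.

*Step 1: some node $i$ with $a<i<b$ is framed.* Passing to a quotient, assume $\Lambda=\Lambda_a+\Lambda_i+\Lambda_b$. Let $e$ be the orientation $a\to\dots\to b$, and let $f$ be obtained by reversing $\{i-1,i\}$ and $\{b-1,b\}$.

Setting $x_j=0$ for $j<i$ and $x_j=x_i$ for $i\le j<b$ maps $eAe$ onto $\Bbbk[x_i,x_b]/\mathfrak m^2$. The ideal $eAfAe$ is generated by $Q_{i-1,i}Q_{b-1,b}$, so it lies in $\operatorname{Rad}^2(eAe)$. It is nonzero, because the two factors are monic up to sign in $x_i$ and $x_b$, of smaller degree than the relations for these variables. By Lemma 2.2, $A$ is wild.

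From now on no interior node is framed. An orientation with an interior source then has zero idempotent. There remain the idempotents $e_a,\dots,e_b$, where $e_t$ has the unique sink $t$. The element $\phi_t$ links $e_t$ with $e_{t+1}$ and kills the others. Since the $\phi_t$ commute, $\phi_t\phi_{t'}=0$ for $t\ne t'$. Also $\phi_t^2e_t\ne0$ by (4.1). So the quiver of $A$ consists of loops and of arrows in both directions between consecutive $e_t$.

*Step 2: $d_am_a\ge2$ and $d_bm_b\ge2$.* The assignment $\phi_t\mapsto0$, $x_i\mapsto x^{d_i}$ maps $A$ onto $\prod_t\mathsf D$, so every vertex has a loop. If $b-a\ge2$, then $A$ is wild by (A2).

If $b=a+1$, we may assume that $b$ is short. Then
$$e_aAe_a=\Bbbk[x_a,x_b]/(x_b^{m_b},\ x_a^{m_a}Q_{ab}).$$
This is wild by (A3) if $m_a\ge2$, and also if $a=0$, $m_0=1$ and $m_1\ge3$. What is left is case (4).

In case (4), $e_0Ae_0=\Bbbk[x_0,x_1]/(x_0^2,x_1^2)$ has two loops. The algebra $A$ is generated by its idempotents and by $\mathsf a=\phi_0e_1$, $\mathsf b=\phi_0e_0$, $\xi=x_1e_1$ and $\zeta=x_1e_0$. These satisfy
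$$\zeta^2=0,\qquad\mathsf{ba}=-\xi^2,\qquad\mathsf a\xi=\zeta\mathsf a,\qquad\xi\mathsf b=\mathsf b\zeta.$$
Filter $A$ by giving $\zeta,\xi,\mathsf a,\mathsf b$ the weights $1,2,3,3$. In the associated graded algebra, $\zeta^2=\mathsf{ba}=\mathsf a\xi=\xi\mathsf b=0$. So that algebra is a quotient of a special biserial algebra, and $A$ is tame by (A4) and (A5).

*Step 3: case (3).* Up to mirror image, this is the only remaining case. Put $z_t=\phi_t^2$ for $t<b$, and $z_b=x_b$. Since $x_be_t=0$ for $t<b$, we have $\phi_tz_b=0$. Moreover $x_i=z_i+\dots+z_b$ for $i\ge1$, and $x_0=z_0+x_1^2$ if $a=0$. The relation $x_a^me_t=0$ for $t>a$ therefore becomes
$$\big(z_{t-1}^{M_{t-1}}+z_t^{M_t}\big)e_t=0,\qquad M_t=md_a/d_t.$$
After rescaling, these are the relations of the Brauer graph algebra of a line with multiplicities $1,M_a,\dots,M_b$.

If $m=1$ and $a>0$, this is a Brauer tree algebra with the corner $\mathsf Z$. If $m=1$ and $(a,b)=(0,1)$, it is a Brauer tree algebra with the corner $\Bbbk[x]/(x^3)$. Otherwise $M_{b-1},M_b\ge2$, so $e_bAe_b$ has two loops and $A$ is tame. ∎

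This settles (f1)–(f4) and (t3)–(t9).

## 5. Proof of the second part: finite and tame representation type

### 5.1. Local algebras

**Lemma 5.1.** *The pair $[2^*\mid5]$ is wild. The pair $[2^*\mid4]$ is tame if $\operatorname{char}\Bbbk\ne2$, and wild otherwise.*

*Proof.* In (2.3) we have $h_3=s(s^2-2p)$, $h_4=s^4-3s^2p+p^2$ and $h_5\in\mathfrak m^3$. So (A3) applies to $H_5$, and to $H_4$ in characteristic $2$. Otherwise $H_4$ has the two loops $s$ and $s^2-2p$, whose product is zero, and (A4) applies. ∎

Suppose $a_{ij}=-1$ and $m_j=0$. Then the braid relation gives
$$e(i,j,i,\dots)=\pm\psi_2\psi_1\psi_2\,e(i,j,i,\dots),\tag{5.1}$$
so this idempotent lies in the ideal generated by $e(i,i,j,\dots)$.

**Lemma 5.2.** *The pair $[2^*,1^*\mid3,m]$ is tame if both nodes are short, $m=0$ and $\operatorname{char}\Bbbk\ne3$. It is wild otherwise.*

*Proof.* Call the nodes $i,j$. We have $H_3=\Bbbk[s]/(s^3)$ with $p=s^2$. By Lemma 2.1, the corner at $e(i,i,j)$ is $\operatorname{Mat}_2(C)$, where $C=\Bbbk[s,y]/(s^3,y^mg)$ and $g=Q_{ji}(y,x_1)Q_{ji}(y,x_2)$. Explicitly,
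$$g=y^2-sy+s^2,\qquad g=y^2+s^2y,\qquad\text{or}\qquad g=y^4-sy^2+s^2,$$
according as both nodes are short, $j$ is long, or $i$ is long. So (A3) applies unless both nodes are short, $m=0$, and $g$ is not a square. The last condition means $\operatorname{char}\Bbbk\ne3$. In that case $g$ is a product of two independent linear forms, so $C$ is tame by (A4). The whole algebra is Morita equivalent to $C$ by (5.1). ∎

This settles (t16), (t17), (t19) and (n1).

### 5.2. Algebras with two vertices

**Proposition 5.3.**

- (a) *$[\dot1,2\mid0,2]$ is tame.*
- (b) *$[1,2,1\mid0,2,0]$ is tame if $\operatorname{char}\Bbbk\ne2$, and wild otherwise.*
- (c) *$[\dot2,2\mid2,0]$ is tame if $\operatorname{char}\Bbbk\ne2$, and wild otherwise.*
- (d) *$[\dot1,2,2\mid0,0,2]$ is wild.*

*Proof.* In each case $A=R^{2\Lambda_i}(\beta)$, where $\beta$ is the weight of the word $(i,i,w)$, with $i$ and $w$ as in the table. Let $n$ be the height of $\beta$, and let $y_1,y_2,\dots$ be the dots on the strands of $w$. Define $\sigma$ by
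$$g(u):=\prod_tQ_{iw_t}(u,y_t)=\pm(u^2-\sigma u+\cdots).$$
Let $\pi=e(w)$, except that in (c) $\pi$ is the primitive nil-Hecke idempotent. Let $\epsilon$ be the idempotent $x_2\psi_1e(i,i)$ followed by $\pi$. Let $f$ be $\pi$ placed between two strands labelled $i$. Put $C=\epsilon A\epsilon$.

| | $i$ | $w$ | $\sigma$ | $C$ | relations on $f$ | $\sigma f$ |
|---|---|---|---|---|---|---|
| (a) | $1$ | $(0)$ | $0$ | $\Bbbk[y_1]/(y_1^2)$ | $y_1=0$ | $0$ |
| (b) | $i$ | $(i-1,i+1)$ | $y_1+y_2$ | $\Bbbk[y_1,y_2]/(y_1^2,y_2^2)$ | $y_1=y_2=x_1$ | $2x_1f$ |
| (c) | $0$ | $(1,1)$ | $y_1^2+y_2^2$ | $H_4$ | $y_1+y_2=0$, $y_1y_2=-x_1$ | $2x_1f$ |
| (d) | $2$ | $(1,0,1)$ | $y_1+y_3$ | basis $1,y_1,y_3,y_1y_3$, with $y_1^2=0$ | $y_1=x_1$, $y_3=-x_1$ | $0$ |

*Step 1: the two corners.* We have $R^{2\Lambda_i}(2\alpha_i)=\operatorname{Mat}_2(\Bbbk)$, in which $x_1+x_2=x_1^2=0$. The column $C$ now follows from Proposition 3.3(2) with $\eta=2\alpha_i$. In (d) we use that $(1,0,1)$ is pure, with values $2,1,2$.

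Next consider the corner for $f$ with its last strand removed. It is $\Bbbk[x_1]/(x_1^2)$. In (a), (b) and (d) this holds because $(i,w)$ is pure with values $2,1,\dots,1$. The relations in the table come from Lemma 2.1(2), except for $y_1+y_3=0$ in (d). That one is the braid relation, since $e(2,0,1,1)=e(2,1,1,0)=0$. In (c), the matrix entries of the relation $y_1^2=x_1$ give the two stated relations, and (2.2) gives the dimension.

Since $e(w)=0$, Lemma 2.1(1) applies to the last strand. So $fAf$ is commutative with basis $f,\ x_1f,\ x_nf,\ x_1x_nf$. In particular it has two loops.

*Step 2: the arrows.* Let $\theta=\psi_{n-1}\cdots\psi_2$ and $\theta^*=\psi_2\cdots\psi_{n-1}$. They move the second $i$-strand across $w$, and they commute with the dots and crossings of $w$. Put
$$\mathsf a=\theta\psi_1\epsilon\in fA\epsilon,\qquad\mathsf b=\epsilon\theta^*\in\epsilon Af.$$
Every permutation from $(i,i,w)$ to $(i,w,i)$ is $\theta$ times a permutation of the two blocks. Also $\operatorname{Mat}_2(\Bbbk)\epsilon$ is spanned by $\psi_1\epsilon$ and $x_1\psi_1\epsilon$, and $\epsilon\operatorname{Mat}_2(\Bbbk)$ is spanned by $\epsilon$ and $\epsilon x_1$. By the basis theorem, $A'=(\epsilon+f)A(\epsilon+f)$ is therefore generated by $C$, $fAf$, $\mathsf a$ and $\mathsf b$.

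Since $\theta^*\theta=g(x_2)$ on $e(i,i,w)$, we have
$$\mathsf{ba}=x_2\psi_1g(x_2)\psi_1\epsilon=\frac{g(x_1)-g(x_2)}{x_1-x_2}\,\epsilon.$$
For the other product, apply the braid relation once for each letter of $w$ and add the corrections by the Leibniz rule. This gives
$$\mathsf{ab}=\theta\psi_1\theta^*f=\psi_1\cdots\psi_{n-1}\cdots\psi_1f+\frac{g(x_1)-g(x_n)}{x_1-x_n}\,f.$$
The first term vanishes, because $w_1$ is unframed. Put $\xi=(x_1+x_n)f$. After changing the sign of $\mathsf a$ if necessary,
$$\mathsf{ba}=-\sigma\epsilon,\qquad\mathsf{ab}=\xi-\sigma f,\qquad\xi\mathsf a=0=\mathsf b\xi.\tag{5.2}$$
The last two relations hold because $x_1+x_2=0$ on $e(i,i,w)$.

In (a), (b) and (c), $A'$ is Morita equivalent to $A$. Indeed, up to invertible crossings, every word with nonzero idempotent is $(i,i,w)$, or $(i,w,i)$, or is covered by (5.1).

*Step 3: the tame cases.* In (a), $g(x_2)=y_1$ on $e(1,1,0)$, so $\mathsf bx_1\mathsf a=\pm y_1\epsilon$. Thus $A'$ is generated by its idempotents, $\mathsf a$, $\mathsf b$ and the loop $x_1f$. Since $\mathsf{ba}=0$ and $x_1^2f=0$, it is a quotient of a special biserial algebra.

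In (b) and (c), suppose $\operatorname{char}\Bbbk\ne2$. Put $\kappa=(y_1-y_2)\epsilon$ in (b) and $\kappa=(y_1+y_2)\epsilon$ in (c). Then $C$ is generated by $\kappa$ and $\mathsf{ba}$, and $fAf$ is generated by $\xi$ and $\mathsf{ab}$. The table gives $\mathsf a\kappa=0=\kappa\mathsf b$. Together with (5.2), this again makes $A'$ a quotient of a special biserial algebra. In all these cases $A$ is tame, because $fAf$ has two loops.

*Step 4: the wild cases.* In (c) with $\operatorname{char}\Bbbk=2$, the corner $C=H_4$ is wild.

In (d), and in (b) with $\operatorname{char}\Bbbk=2$, we have $\sigma f=0$. Hence $\mathsf{aba}=\mathsf{bab}=0$. The element $x=y_1\epsilon+x_1f$ commutes with $\mathsf a$ and $\mathsf b$, and $x^2=0$. So we obtain a homomorphism $\mathsf Z\otimes\mathsf D\to A'$, and it is onto by Step 2. It is injective on the socle, since $x\,\mathsf{ab}=x_1x_nf\ne0$ and $x\,\mathsf{ba}=-y_1\sigma\epsilon\ne0$. Thus $A'\cong\mathsf Z\otimes\mathsf D$, which is wild by Lemma 2.4. ∎

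### 5.3. The remaining cases

Proposition 5.3 settles (t1), (t2), (t15), (t20) and (t21).

Case (f5) is the pair $(\Lambda_a,\beta_{a,1})$. By Proposition 3.6 it is Morita equivalent to (f4) if $a\ge1$, and to $\mathsf D$ if $a=0$. Case (n2) is the pair $(\Lambda_0,\beta_{0,2})$, which is Morita equivalent to $[1,2,1\mid0,2,0]$. It is therefore tame if $\operatorname{char}\Bbbk\ne2$, and wild otherwise.

In (t10)–(t14) and (t18), Lemma 3.5 gives the tame algebra $\mathsf D\otimes\mathsf D=\Bbbk[x,y]/(x^2,y^2)$. This proves (2)(a) and (2)(b).

Every tame algebra above has a local corner with two loops. Together with Proposition 4.1, this shows the following.

**Corollary 5.4.** *Consider a pair in (2)(a) or (2)(b) with connected nonempty support. If it is $[1^*\mid2]$ or $[\dot1,1\mid1,0]$, its algebra is $\mathsf D$. Otherwise its algebra is large.* ∎

## 6. A list of wild cases

**Proposition 6.1.** *The following pairs are wild.*

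- (w1) $[2^*,1^*\mid4,0]$.
- (w2) $[1,2,1\mid0,3,0]$, $\ [\dot1,2,1^*\mid0,2,0]$ and $[1,2,1\mid1,2,0]$.
- (w3) $[\dot1,2\mid1,2]$.
- (w4) $[\dot1,2,\dots,2\mid0,\dots,0,2]$, on at least three nodes.
- (w5) $[2,\dots,2,1\mid2,0,\dots,0,1,0]$, on at least three nodes.
- (w6) $[1^*,2,\dots,2,1^*\mid0,1,0,\dots,0,1,0]$, on at least four nodes.
- (w7) $[1^*,2,3,2,1^*\mid0,0,2,0,0]$.
- (w8) $[\dot2,3,2\mid1,0,1]$.
- (w9) $(\Lambda_r+\Lambda_j,\ \beta_{r,1})$, for $1\le r\le\ell-2$ and $0\le j\le r+1$.

*Proof.* (w1) If a node is long, the algebra has a wild quotient by Lemma 5.2. Otherwise the word $(i,i+1,i)$ is pure with values $4,1,3$, and Lemma 2.3 applies.

(w2) Let $i$ be the middle node. For the first two pairs, $(i,i-1,i+1,i)$ is pure. Its values are $3,1,1,3$ for the first pair, and $2,1,1,c$ with $c\ge3$ for the second. Apply Lemma 2.3. For the third pair, Proposition 3.3(1) with $\eta=2\alpha_i$ and Lemma 3.5 give the wild subquotient $\Bbbk[y]/(y^3)\otimes\mathsf D$.

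(w3) For $\nu=(1,0,1)$, formula (2.2) gives
$$G(\nu,\nu)=(1+q^2)^2(1+q^2+q^4)=1+3q^2+\cdots.$$
So this corner is local with at least three loops.

(w4) Let the support be $[0,r]$. Proposition 3.3(1) with $\eta=2(\alpha_3+\dots+\alpha_r)$ reduces to Proposition 5.3(d).

(w5) Let $p<r$ be the framed nodes. The word $(p,\dots,r,r+1,r,\dots,p)$ is pure. Indeed, deleting the first $j$ leaves the unframed letter $j+1$ before its neighbors, unless $j=r-1$. In that case it leaves a pure word ending in $(r,r+1,r)$ whose last value is $0$. The two letters $p$ and the first letter $r$ have value $2$, and all others have value $1$. Apply Lemma 2.3.

(w6) Let $p<r$ be the framed nodes, and put $\eta=\alpha_p+\dots+\alpha_{r-1}+2\alpha_r$. Reflecting $\Lambda$ successively at $p,\dots,r$ gives $\lambda=\Lambda-\eta$. What remains of $\beta$ is $\gamma=(\alpha_{p-1}+\dots+\alpha_{r-1})+\alpha_{r+1}$. On its support, $\lambda$ equals $\Lambda_{p-1}+\Lambda_{r-1}+2\Lambda_{r+1}$. By Lemma 3.5 and Proposition 4.1(3), $R^\lambda(\gamma)$ is Morita equivalent to $A\otimes\mathsf D$ with $A$ large. Apply Lemma 2.4 and Proposition 3.3(2).

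(w7) Let $i$ be the middle node and $\eta=2(\alpha_{i-1}+\alpha_i+\alpha_{i+1})$. Reflecting $\Lambda$ at $i,i-1,i+1$ gives $\lambda=\Lambda-\eta$, and $\lambda(i-2)=\lambda(i)=\lambda(i+2)=2$. Proposition 3.3(2) gives the subquotient $\mathsf D^{\otimes3}$, which has three loops.

(w8) Let $\nu=(0,1,2,2,1,0,1)$, and apply (2.2) to its last three letters. Only the diagonal terms survive, because words beginning with $(1)$, $(0,2,2)$ or $(0,1,2,2,0)$ have zero idempotent. For the last of these, note that $e(0,1,0)=0$. The three letters have values $2,1,2$, and the initial word $(0,1,2,2)$ contributes $(q+q^{-1})^2(1+q^2)$. So
$$G(\nu,\nu)=(q+q^{-1})^2(1+q^2)^3.$$
The nil-Hecke algebra on the two strands labelled $2$ shows that this corner is $\operatorname{Mat}_2(C)$, where $C$ has graded dimension $(1+q^2)^3$. Thus $C$ is local with at least three loops.

(w9) This pair is dominant, so Proposition 3.2 is available. If $1\le j<r$, it contains (w6). If $j=r$, it is (w2) for $r=1$ and contains (w4) for $r\ge2$. If $j=0$ and $r\ge2$, Proposition 3.3(1) with $\eta=\alpha_0$ reduces it to (w5). Two cases remain, and in each we exhibit pure words $\nu,\nu'$.

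- If $j=0$ and $r=1$, take $\nu=(0,1,2,1)$ and $\nu'=(1,2,0,1)$. Their values are $1,3,1,2$ and $1,1,2,2$. By (2.2), $G(\nu',\nu)=q^2+q^4$.
- If $j=r+1$, let $u=(r,\dots,1,0,1,\dots,r)$, and take $\nu=(r+1,u)$ and $\nu'=(u,r+1)$. In $\nu$ both letters $r$ have value $2$. In $\nu'$ the last letter has value $3$. All other values are $1$. By (2.2), $G(\nu',\nu)=q^2$.

In both cases the corner at $e(\nu)$ is generated by two loops of degree $2$, and everything that factors through $e(\nu')$ has degree at least $4$. Apply Lemma 2.2. ∎

## 7. Proof of the first part of the main theorem

**Proposition 7.1.** *A dominant pair of level at least $2$ with $\beta\ge\delta$ is wild.*

*Proof.* By Proposition 3.2 we may assume $\beta=\delta$ and $\Lambda=\Lambda_i+\Lambda_j$.

Suppose that $i$ is short. If $\ell\ge3$, we may assume $i\le\ell-2$. Then $\delta\ge\beta_{i,1}$, and we apply Corollary 3.4 and (w9). If $\ell=2$, we may assume $\Lambda=2\Lambda_1$ or $\Lambda=\Lambda_0+\Lambda_1$. The first case is (w2). In the second, Proposition 3.3(1) with $\eta=\alpha_0$ gives $[2,\dot1\mid3,0]$, which is wild by Lemma 5.2.

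If $\Lambda=\Lambda_0+\Lambda_\ell$, then $(\Lambda,\alpha_0+\dots+\alpha_\ell)$ is wild by Proposition 4.1, and it is contained in our pair.

Up to mirror image, only $\Lambda=2\Lambda_0$ remains. If $\ell\ge3$, Proposition 3.3(1) with $\eta=\alpha_0$ gives (w4). Let $\ell=2$, and let $C$ be the corner at $e=e(0,1,2,1)$. This word is pure with values $2,2,1,2$, so $C$ has graded dimension $1+2q^2+2q^4+\cdots$. Since $x_1e=x_2^2e=x_3e$, the algebra $C$ is generated by $x_2e$ and $z=(x_2+x_4)e$, and these satisfy exactly one quadratic relation.

The braid relation gives $z=\psi_3\psi_2\psi_3e$. On $e(0,1,1,2)$ we have $x_2^2=x_1$, so there $\psi_3^2=x_2^2+x_3^2-x_1-x_4$. This commutes with $\psi_2$, and hence
$$z^2=\psi_3\psi_2\psi_3^2\psi_2\psi_3e=0.$$
So $C$ is wild by (A3). ∎

Now let $\mu=\Lambda-\beta$ be a weight that is not maximal, and let $\mu^+$ be its dominant $W$-conjugate. Then $\mu^++\delta$ is a weight, so $\Lambda-\mu^+\ge\delta$. By Proposition 7.1, $R^\Lambda(\Lambda-\mu^+)$ is wild. The weight $\mu$ is reached from $\mu^+$ by simple reflections, each of which lowers the weight. By Lemma 3.1, $R^\Lambda(\beta)$ is wild. This proves (1).

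## 8. Proof of the second part: wild representation type

Let $(\Lambda,\beta)$ be a dominant pair of level at least $2$ that is not wild. We show that it is listed in (2)(a) or (2)(b). We may assume $\beta\ne0$, and Proposition 7.1 gives $\beta\not\ge\delta$. By Proposition 3.2, the pair contains no wild pair. The conditions on $\operatorname{char}\Bbbk$ will hold automatically, because the excluded cases were shown to be wild in Section 5.

### 8.1. Connected support

Suppose that $S=\operatorname{supp}\beta$ is connected. By Proposition 4.1 we may assume that some $n_i\ge2$. If $S=\{i\}$, then $m_i\ge2n_i\ge4$ by (2.1). Lemma 5.1 then forces $m_i=4$ and $n_i=2$, which is (t19) or (n1). So assume $|S|\ge2$.

**Lemma 8.1.** *Let $c\in S$ satisfy $N_c-N_{c+1}=1$, and suppose that no node of $S$ to the right of $c$ is framed. Then either $N_i$ decreases by one at each step from $c$ until it reaches $0$, or $N_i\ge2$ for all $i\ge c$.*

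*Proof.* Put $b=\max S$, $\Delta_i=N_i-N_{i+1}$ for $i<\ell$, and $\Delta_\ell=0$. By (2.1), $1=\Delta_c\ge\Delta_{c+1}\ge\dots\ge\Delta_b$. If $b<\ell$, then $\Delta_b=N_b\ge1$, so all these differences equal $1$. If $b=\ell$, they are nonnegative, so $N_i\ge N_\ell\ge2$. ∎

Let $h=\max_iN_i$. Choose a maximal interval $[p,r]$ on which $N_i=h$ and which contains a node with $n_i\ge2$. Since $\beta\not\ge\delta$, we have $[p,r]\ne I$. Up to mirror image, $r<\ell$.

**Case 1: $0<p<r$.** By (2.1), $m_p\ge h-N_{p-1}\ge1$ and $m_r\ge h-N_{r+1}\ge1$.

If $p-1$ and $r+1$ both lie in $S$, the pair contains (w6). If neither does, it contains $[1,\dots,1\mid2,0,\dots,0,2]$, which is wild by Proposition 4.1. So we may assume $p-1\notin S$ and $r+1\in S$, and then $m_p\ge h$.

If $h=2$, then $N_{r+1}=1$, so $r+1$ is short and the pair contains (w5). If $h\ge3$, it contains $[2,1\mid3,0]$ on $\{p,p+1\}$ together with the framed node $r$. It is then wild by Corollary 3.4 and Lemma 5.2. Thus Case 1 does not occur.

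**Case 2: $0<p=r$.** Here $m_p\ge2h-N_{p-1}-N_{p+1}$.

Suppose that only one neighbor of $p$ lies in $S$, say $p+1$. Then $m_p\ge h+1\ge3$. By Lemma 5.2, $p+1$ is short. By Corollary 3.4, Lemma 5.2 and (w1), $\Lambda$ equals $3\Lambda_p$ on $S$. Hence $h=2$ and $N_{p+1}=1$. Lemma 8.1 gives $S=\{p,p+1\}$. This is (t16).

Suppose that both neighbors lie in $S$. Then $m_p\ge2$. By (w2) and Corollary 3.4, both neighbors are short and $\Lambda$ equals $2\Lambda_p$ on $S$. Hence $N_{p\pm1}=h-1$. If $h\ge3$, then (2.1) at $p\pm1$ gives $N_{p\pm2}\ge h-2\ge1$, and the pair contains (w7). So $h=2$. Lemma 8.1 and its mirror image give $S=[p-1,p+1]$. This is (t15).

**Case 3: $0=p<r$.** Here $m_r\ge h-N_{r+1}\ge1$.

Suppose $r+1\notin S$. Then $m_r\ge h\ge2$, and (w4) forces $r=1$. Lemma 5.2 forces $m_1=2$, so $h=2$. Then (w3) forces $m_0=0$. This is (t1).

Suppose $r+1\in S$. Since $\beta\not\ge\delta$, we have $r+1<\ell$, and the pair contains $(\Lambda_r,\beta_{r,1})$. By (w9) and Corollary 3.4, $\Lambda$ equals $\Lambda_r$ on $S$. Hence $N_{r+1}=h-1$. By Lemma 8.1 and $\beta\not\ge\delta$, we get $\beta=\beta_{r,t}$ with $h=2t$. If $t\ge2$, the pair contains $(\Lambda_r,\beta_{r,2})$, which is wild by Proposition 3.6 and (w6). So $t=1$. This is (f5).

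**Case 4: $p=r=0$.** Here $h=2n_0\ge4$, $1\in S$, and $m_0\ge h-n_1\ge1$. By Lemma 5.2, $m_0\le2$.

Suppose $m_0=2$, so that $n_1\ge h-2\ge2$. Apply Proposition 3.3(1) with $\eta=2\alpha_0$, for which $\lambda(1)=m_1+4$. Taking $\gamma=2\alpha_1$, Lemma 5.1 forces $m_1=0$. Taking $\gamma=2\alpha_1+\alpha_2$, (w1) forces $2\notin S$. Now (2.1) at the node $1$ gives $h\ge2n_1\ge2h-4$. So $h=4$ and $n_1=2$. This is (t20).

Suppose $m_0=1$, so that $n_1=h-1\ge3$. By (2.1) at the node $1$,
$$m_1+N_2\ge h-2\ge2.$$
If $2\notin S$, the pair contains (w3). So $2\in S$, and $\ell\ge3$ because $\beta\not\ge\delta$. By (w9) with $r=1$ and $j=0$, we have $m_1=0$. Hence $n_2\ge2$, and the pair contains $[\dot2,3,2\mid1,0,0]$. By (w8) and Corollary 3.4, $\Lambda$ equals $\Lambda_0$ on $S$.

By Lemma 8.1 and $\beta\not\ge\delta$, we get $\beta=\beta_{0,t}$ with $h=2t$. If $t\ge3$, the pair contains $(\Lambda_0,\beta_{0,3})$, which is wild by Proposition 3.6 and (w7). So $t=2$. This is (n2).

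### 8.2. Disconnected support

Write $\beta=\beta_1+\dots+\beta_u$ according to the connected components of the support, with $u\ge2$. Each pair $(\Lambda,\beta_j)$ is dominant by (2.1), and it is not wild by Proposition 3.2. By Subsection 8.1 it is listed, and by Corollary 5.4 its algebra is $\mathsf D$ or is large.

By Lemma 3.5, $R^\Lambda(\beta)$ is Morita equivalent to the tensor product of these algebras. Lemma 2.4 shows that every factor is $\mathsf D$. Since $\mathsf D\otimes\mathsf D$ is large, it also shows that $u=2$. These are the cases (t10)–(t14) and (t18). This proves (2)(c) and completes the proof of the MAIN THEOREM. ∎
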